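\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\def\Z{\ensuremath{\mathbb Z}}
\def\R{\ensuremath{\mathbb R}}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}

\title{Hardness of Embedding into Low-Dimensional Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that, for every fixed $k\ge4$, it is NP-complete to decide whether a finite metric space embeds isometrically into $k$-dimensional $L_1$ space, or into the lattice $\Z^k$, even when it is given as a subset of $\Z^{k+1}$. We also prove that in no dimension $k\ge3$ is embeddability determined by the subspaces of bounded size, and that it is NP-hard to decide whether a lattice embedding of a medium has a planar projection.
\end{abstract}

\section{Introduction}

Media are systems of states and transitions whose graphs can be placed in an integer lattice so that graph distance equals $L_1$ distance. Eppstein~\cite{Epp-media} proposed to draw a medium in two steps: embed it in a lattice of the lowest possible dimension, then project that lattice onto the plane. The first step takes polynomial time~\cite{Epp-dim}. It is a special case of an older and more basic problem, that of recovering a few $L_1$ coordinates from a table of distances. In this paper we show that the general problem is intractable already for four coordinates, and that avoiding crossings in the second step is intractable as well.

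Formally, we give $\R^k$ and $\Z^k$ the distance $\|u-v\|=\sum_i|u_i-v_i|$. An {\em embedding} of a finite metric space $(X,d)$ is a map $f$ such that $\|f(p)-f(q)\|=d(p,q)$ for all $p,q\in X$. For our purposes a {\em medium} is a connected graph whose shortest path metric has an embedding into some lattice $\Z^k$, and its {\em states} are the vertices. Our results are the following.

\begin{enumerate}
\item There are metric spaces that embed in no $\R^k$, although all of their subspaces up to any prescribed size embed in $\Z^3$ (Theorem~\ref{thm:local}).
\item For every fixed $k\ge4$, embeddability in $\R^k$ and embeddability in $\Z^k$ are strongly NP-complete (Theorem~\ref{thm:hard}). This is our main result.
\item It is NP-hard to decide whether a given lattice embedding of a medium has a planar projection (Theorem~\ref{thm:project}). This answers a question from~\cite{Epp-media}.
\end{enumerate}

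Embeddability can be tested in polynomial time for $k\le2$. The one dimension whose complexity we do not determine is $k=3$.

\section{Lattice dimension of metric spaces}

Menger~\cite{Men} proved that a metric space embeds in $k$-dimensional Euclidean space whenever all of its subspaces with at most $k+3$ points do. The analogous question for $L_1$ distance, and the related question of whether embeddability can be tested in polynomial time for each fixed dimension, are discussed by Deza and Laurent~\cite[Chapter~11]{DezLau}. In the plane both have positive answers. Malitz and Malitz~\cite{MalMal} showed that subspaces of eleven points suffice, Bandelt and Chepoi~\cite{BanChe} reduced this number to six, and there are algorithms that run in quadratic time~\cite{CatCheVax,Epp-plane}.

Less was known in higher dimensions. Bandelt, Chepoi and Laurent~\cite{BanCheLau} showed that the number of points in a criterion of Menger's type must grow at least quadratically with $k$. When the dimension is unrestricted, both real and integer embeddability are NP-hard~\cite{AviDez,Chv}. The work closest to ours is that of Edmonds~\cite{Edm}, who proved NP-completeness, and the absence of a criterion of Menger's type, for three-dimensional $L_\infty$ space. That space does not embed in $L_1$ space of any dimension, so his theorems do not imply ours. To our knowledge, both $L_1$ questions have been open for every $k\ge3$.

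Our constructions use the coordinatewise partial order $\le$ on vectors. Define the {\em level} of a vector to be $\lambda(u)=\sum_i u_i$, and the {\em excess} of two vectors to be the number $\varepsilon(u,v)\ge0$ for which
$$
\|u-v\|=|\lambda(u)-\lambda(v)|+2\varepsilon(u,v).
$$
The {\em meet} and {\em join} of a finite set of vectors are its coordinatewise minimum and maximum. Its {\em span} is the interval from the level of its meet to the level of its join. We need three elementary facts.

\begin{enumerate}
\item[(a)] If $\lambda(u)\le\lambda(v)$, then $\varepsilon(u,v)=\sum_i\max(u_i-v_i,0)$. In particular the excess is zero if and only if $u\le v$.
\item[(b)] Two vectors of equal level $c$ and excess $\delta$ have span $[c-\delta,c+\delta]$.
\item[(c)] The length of the span of three vectors is half the sum of their three distances.
\end{enumerate}

Fact (a) follows by summing $|z|=-z+2\max(z,0)$ over the coordinates $z$ of $u-v$, and (b) follows from (a). Fact (c) holds in one dimension, and both of its sides are sums over the coordinates.

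We say that $q$ is {\em between} $p$ and $r$ if $d(p,q)+d(q,r)=d(p,r)$. In any embedding, each coordinate of $q$ then lies weakly between the corresponding coordinates of $p$ and $r$.

\begin{lemma}\label{lem:rectangle}
Suppose that $q$ and $q'$ are between $p$ and $p'$, and that $p$ and $p'$ are between $q$ and $q'$. Then $\{f_i(p),f_i(p')\}=\{f_i(q),f_i(q')\}$ for every coordinate $f_i$ of every embedding.
\end{lemma}

\begin{proof}
The two pairs of numbers are the ends of two intervals, each of which contains the other.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $A_1,\dots,A_m$ be finite nonempty subsets of $\Z^k$ such that the span of each ends no later than the span of the next begins. Then we can translate the sets by integer vectors of level zero so that $u\le v$ whenever $u\in A_i$, $v\in A_j$ and $i<j$.
\end{lemma}

\begin{proof}
For $i=2,\dots,m$ in turn, translate $A_i$ so that its meet equals the join of $A_{i-1}$ plus $(c,0,\dots,0)$, where $c\ge0$ is the gap between the two spans.
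\end{proof}

\section{Obstructions in three dimensions}

For $n\ge4$, let $X_n$ consist of points $p_0,p_1,\dots,p_n$, with
$$
d(p_i,p_j)=4(j-i)+2e_{i,j}\qquad(i<j).
$$
Here $e_{i,i+2}=1$ for $1\le i\le n-2$, $e_{i,i+1}=1$ for $2\le i\le n-2$, and every other $e_{i,j}$ is zero.

\begin{lemma}\label{lem:no}
The distances of $X_n$ cannot be realized in any $\R^k$.
\end{lemma}

\begin{proof}
Suppose they can. We use the standard decomposition of $L_1$ distance into cuts~\cite{DezLau}. Each gap between two consecutive values of a coordinate cuts the points into two sides. Give this cut the length of the gap as its weight, so that the distance between two points is the total weight of the cuts that separate them. Encode each cut by a binary word $w_1\dots w_n$, in which $w_i=1$ if the cut separates $p_i$ from $p_0$. For $1\le i<j$,
$$
e_{i,j}=\tfrac12\bigl(d(p_i,p_j)+d(p_0,p_i)-d(p_0,p_j)\bigr)
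$$
is then the total weight of the cuts with $w_i=1$ and $w_j=0$.

For a binary word, let $N_r$ count the positions $i$ with $w_i=1$ and $w_{i+r}=0$. Each position counted by $N_2$ begins a subword $100$ or $110$, which contains exactly one subword $10$. A subword $10$ arises twice in this way only if it is the middle of a subword $1100$, and each of those is counted by $N_3$. Hence $N_2\le N_1+N_3$. Taking the weighted sum over all cuts gives
$$
n-2=\sum_i e_{i,i+2}\le\sum_i e_{i,i+1}+\sum_i e_{i,i+3}=n-3,
$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem:yes}
For each $m$ with $1\le m\le n-1$, there is a map $X_n\to\Z^3$ that realizes every distance except $d(p_m,p_{m+1})$.
\end{lemma}

\begin{proof}
For $1\le i\le n-2$, let $(\alpha_i,\beta_i)$ be $(0,1)$ if $i<m$ and $(1,0)$ if $i\ge m$. For all other $i$ let $\alpha_i=\beta_i=0$. Set $H_{-2}=H_{-1}=H_0=0$, and define integers $H_1,\dots,H_n$ successively by
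\begin{equation}\label{eq:level}
(H_j+\alpha_j)+H_{j-1}+(H_{j-2}-\beta_{j-2})=4j.
\end{equation}
Place $p_0$ at the origin. For $-1\le i\le n$, let {\em window} $i$ consist of those of $p_i,p_{i+1},p_{i+2}$ whose indices lie in $\{1,\dots,n\}$. In coordinate $i\bmod3$, give these points the respective values
$$
H_i+\alpha_i,\qquad H_i,\qquad H_i-\beta_i.
$$
Each $p_j$ with $j\ge1$ lies in three consecutive windows, so it receives three coordinates. By (\ref{eq:level}) its level is $4j$.

Equation (\ref{eq:level}) also holds for $j=0$. Subtracting consecutive instances shows that $H_j-H_{j-3}\ge2$ for $j\ge1$, and so $H_j-\beta_j\ge H_{j-3}+\alpha_{j-3}$. It follows that all values are nonnegative, and that a coordinate can decrease from one point to a later point only when both lie in a single window of that coordinate. By (a), the only excesses that can be nonzero are therefore $\alpha_i+\beta_i$ for the pair $p_i,p_{i+2}$ and $\beta_{i-1}+\alpha_i$ for the pair $p_i,p_{i+1}$. The first always equals $e_{i,i+2}$, and the second equals $e_{i,i+1}$ unless $i=m$.
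\end{proof}

\begin{theorem}\label{thm:local}
For every $N$ there is a finite metric space that embeds in no $\R^k$, but all of whose subspaces with at most $N$ points embed in $\Z^3$. Thus for no $k\ge3$ is embeddability in $\R^k$, or in $\Z^k$, determined by the subspaces of bounded size.
\end{theorem}

\begin{proof}
Take $X_n$ with $n>\max(N,3)$. A subset with fewer than $n$ points omits one of $p_1,\dots,p_n$, so it embeds in $\Z^3$ by Lemma~\ref{lem:yes}. In particular $d$ satisfies the triangle inequality. By Lemma~\ref{lem:no}, $X_n$ itself has no embedding.
\end{proof}

\section{Hardness in four dimensions}

We reduce from satisfiability of formulas in which each clause has exactly three literals and each literal occurs exactly twice. Berman, Karpinski and Scott~\cite{BerKarSco} proved this problem NP-complete.

The reduction forces the four coordinates to split into two planes. In each plane the points are strung out along the diagonal, in an order that we prescribe. Certain pairs of points must be spread across the diagonal of one plane or the other, and a pair that is spread in a plane takes room from its neighbors there. Because the two orders are independent, these conflicts can follow the pattern of an arbitrary formula.

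We give each point $p$ two numbers $s(p)$ and $t(p)$, give each pair a number $e(p,q)\ge0$, and define
\begin{equation}\label{eq:metric}
d(p,q)=|s(p)-s(q)|+|t(p)-t(q)|+2e(p,q).
\end{equation}
Choose distinct positive multiples of ten as follows: $S_x$ for each variable $x$, $S_C$ for each clause $C$, and $S_{\min}$ and $S_{\max}$ below and above all of these. Likewise choose distinct positive multiples of ten $T_\ell$, one for each literal $\ell$, and one more, $T_*$. Let $M$ be a multiple of ten larger than all the chosen numbers. All of them can be linear in the size of the formula. Give the two occurrences of each literal the signs $+1$ and $-1$.

The space $X$ has four {\em corners} $o_{ij}$, for $i,j\in\{0,1\}$, with $s(o_{ij})=iM$ and $t(o_{ij})=jM$. Its other points are listed below. Here $\ell_1,\ell_2,\ell_3$ are the literals of clause $C$, and $\sigma_1,\sigma_2,\sigma_3$ are the signs of these occurrences.
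$$
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
 & \text{points} & s & t\\ \hline
\text{for each literal $\ell$ of a variable $x$} & a_\ell & S_x & T_\ell\\
 & b_\ell & S_x+2 & T_\ell\\ \hline
\text{for each clause $C$} & u_C,\ u'_C & S_C-2 & T_{\ell_1}+\sigma_1\\
 & p_C,\ q_C & S_C & T_{\ell_3}+2\sigma_3\\
 & r_C & S_C+2 & T_{\ell_3}+2\sigma_3\\
 & v_C,\ v'_C & S_C+3 & T_{\ell_2}+\sigma_2\\ \hline
\text{once} & y & S_{\min} & T_*\\
 & y' & S_{\max} & T_*
\end{array}
$$
We set $e(p_C,q_C)=2$ for each clause. We set $e=1$ on all pairs of the forms
$$
a_\ell b_\ell,\quad a_xa_{\bar x},\quad b_xb_{\bar x},\quad
u_Cu'_C,\quad v_Cv'_C,\quad p_Cr_C,\quad q_Cr_C,\quad yy',
$$
and $e=0$ on every other pair. Distinct points have positive distance. The triangle inequality will follow from Lemma~\ref{lem:five}.

For a map $g$ from $X$ to vectors, write $\varepsilon_g(p,q)$ for $\varepsilon(g(p),g(q))$. We call a pair of such maps $(g,h)$ a {\em splitting} if, for all $p$ and $q$,
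$$
\lambda(g(p))=s(p),\qquad \lambda(h(p))=t(p),\qquad
\varepsilon_g(p,q)+\varepsilon_h(p,q)=e(p,q).
$$

\begin{lemma}\label{lem:split}
Every splitting is an embedding of $X$. Conversely, every embedding becomes a splitting after a translation, a reflection and permutation of coordinates, and the removal of constant coordinates.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{eq:metric}). For the second, translate and reflect an embedding $f$ so that $f(o_{00})=0\le f(o_{11})$. Every point $p$ is between $o_{00}$ and $o_{11}$, so $0\le f(p)\le f(o_{11})$. Remove the coordinates in which $f(o_{11})$ vanishes. By Lemma~\ref{lem:rectangle}, in each remaining coordinate one of $o_{10}$ and $o_{01}$ agrees with $o_{11}$ and the other is zero. Let $g$ consist of the coordinates in which $o_{10}$ agrees with $o_{11}$, and let $h$ consist of the rest. Then $\lambda(g(o_{11}))=d(o_{00},o_{10})=M$. The distances from $p$ to $o_{00}$ and to $o_{10}$ give
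\begin{align*}
\lambda(g(p))+\lambda(h(p))&=s(p)+t(p),\\
M-\lambda(g(p))+\lambda(h(p))&=M-s(p)+t(p).
\end{align*}
So the levels are as required, and the condition on excesses follows from (\ref{eq:metric}).
\end{proof}

\begin{lemma}\label{lem:sound}
If $X$ embeds in $\R^4$, then the formula is satisfiable.
\end{lemma}

\begin{proof}
Let $(g,h)$ be a splitting with at most four coordinates. By (a), two points with $e=0$ have comparable images under $g$ and under $h$, in the orders given by $s$ and by $t$ respectively.

We first count coordinates. For each variable $x$, some clause point has its $t$-value strictly between $T_x$ and $T_{\bar x}$, since $x$ has occurrences of both signs. That point has $e=0$ with both $a_x$ and $a_{\bar x}$. By transitivity $h(a_x)$ and $h(a_{\bar x})$ are comparable, so $\varepsilon_g(a_x,a_{\bar x})=1$. In the same way $\varepsilon_g(b_x,b_{\bar x})=1$. Exchanging the roles of $s$ and $t$ gives $\varepsilon_h(y,y')=1$. A positive excess requires two coordinates, so $g$ and $h$ have exactly two each.

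Call a literal $\ell$ {\em active} if $\varepsilon_g(a_\ell,b_\ell)>0$. We claim that $x$ and $\bar x$ cannot both be active. Write $a,b,a',b'$ for the images of $a_x,b_x,a_{\bar x},b_{\bar x}$ under $g$. Then $a\le b'$ and $a'\le b$, and each of $a-a'$ and $b-b'$ is $\pm(1,-1)$. If $x$ is active, then $b$ is smaller than $a$ in some coordinate, say the first. Hence
$$
a'_1\le b_1<a_1\le b'_1
\qquad\text{and}\qquad
b'_1-a'_1\le(b_1+1)-(a_1-1)<2.
$$
The vector $b'-a'$ has level two and its first coordinate lies in $(0,2)$, so both of its coordinates are positive. Thus $\bar x$ is not active, as claimed.

We can therefore choose a truth assignment that makes every active literal true. Suppose that some clause $C$ has no active literal. For each literal $\ell$ of $C$ we then have $\varepsilon_h(a_\ell,b_\ell)=1$, so by (b) the pair $h(a_\ell),h(b_\ell)$ has span $[T_\ell-1,T_\ell+1]$.

If $\sigma_1=+1$, the vectors $h(u_C)$ and $h(u'_C)$ are at least the join of $h(a_{\ell_1})$ and $h(b_{\ell_1})$, and they have the same level as that join. So both are equal to it. If $\sigma_1=-1$, both are equal to the meet. In either case $\varepsilon_h(u_C,u'_C)=0$, and so $\varepsilon_g(u_C,u'_C)=1$. The same argument with $\ell_2$ gives $\varepsilon_g(v_C,v'_C)=1$. Under $g$, the join of the first of these pairs thus has level $S_C-1$, and the meet of the second has level $S_C+2$. The images of $p_C,q_C,r_C$ lie between these two vectors, so their span under $g$ has length at most three.

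If $\sigma_3=+1$, the images of $p_C,q_C,r_C$ under $h$ are at least the join of $h(a_{\ell_3})$ and $h(b_{\ell_3})$, and their level exceeds its level by one. In each of the two coordinates they therefore lie in an interval of length one. The case $\sigma_3=-1$ is symmetric. So their span under $h$ has length at most two.

In all four coordinates together, the span of $p_C,q_C,r_C$ has length at most five. But these three points are at distance four from one another, so by (c) its length is six. This contradiction shows that every clause is satisfied.
\end{proof}

The variable gadget in this proof adapts a familiar fact about the dimension of partial orders~\cite{DusMil}, which also underlies the hardness proof of Yannakakis~\cite{Yan}: if $a\le b'$ and $a'\le b$, then no single coordinate can reverse both of the pairs $a,b$ and $a',b'$.

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then $X$ embeds in $\Z^4$.
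\end{lemma}

\begin{proof}
We construct a splitting with $g,h:X\to\Z^2$. For each of the two maps we divide the points into groups. The sets $\{u_C,u'_C\}$, $\{p_C,q_C,r_C\}$ and $\{v_C,v'_C\}$ are groups for both maps. The other groups for $g$ are the sets $\{a_x,b_x,a_{\bar x},b_{\bar x}\}$, the singletons $\{y\}$ and $\{y'\}$, and the two pairs of corners with equal $s$. The other groups for $h$ are the pairs $\{a_\ell,b_\ell\}$, the pair $\{y,y'\}$, and the two pairs of corners with equal $t$.

We describe the placement of each group up to an integer translation, which is chosen to give its points their required levels. To {\em spread} a pair means to place it at $(0,0)$ and $(1,-1)$, with excess one. To {\em close} a pair means to place both points at $(0,0)$. Close all pairs of corners, and spread $y,y'$ in $h$.

Fix a satisfying assignment. If $\ell$ is the true literal of a variable, use for $g$ the placement
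$$
a_\ell=(1,-1),\qquad a_{\bar\ell}=(0,0),\qquad b_\ell=(0,2),\qquad b_{\bar\ell}=(1,1).
$$
The pairs $a_\ell b_\ell$, $a_\ell a_{\bar\ell}$ and $b_\ell b_{\bar\ell}$ have excess one, and the other three pairs have excess zero. In $h$, close $a_\ell,b_\ell$ and spread $a_{\bar\ell},b_{\bar\ell}$.

In each clause $C$ select one true literal $\ell_j$. If $j=1$, close $u_C,u'_C$ in $g$ and spread it in $h$. Otherwise spread it in $g$ and close it in $h$. Treat $v_C,v'_C$ in the same way, according to whether $j=2$. Place $p_C,q_C,r_C$, in that order, as follows. The spans are given relative to $S_C$ for $g$, and relative to $t(p_C)$ for $h$.
$$
\begin{array}{c@{\qquad}l@{\quad}c@{\qquad}l@{\quad}c}
j & \text{placement in $g$} & \text{span} & \text{placement in $h$} & \text{span}\\ \hline
1 & (0,0),(2,-2),(2,0) & [-2,2] & (0,0),(0,0),(1,-1) & [-1,1]\\
2 & (0,0),(1,-1),(0,2) & [-1,3] & (0,0),(1,-1),(1,-1) & [-1,1]\\
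3 & (0,0),(0,0),(0,2) & [0,2] & (0,0),(2,-2),(1,-1) & [-2,2]
\end{array}
$$
In the three rows, the excesses of $p_Cq_C$, $p_Cr_C$, $q_Cr_C$ are $(2,0,0)$, $(1,0,1)$, $(0,0,0)$ under $g$, and $(0,1,1)$, $(1,1,0)$, $(2,1,1)$ under $h$. In each row they sum to $(2,1,1)$, as required.

We next check that the span of each group ends no later than the next one begins. Every span stays within distance four of the multiple of ten to which its group belongs, so we need only compare groups that belong to the same multiple.

For $g$, these are the three groups of a clause. Relative to $S_C$, the span of $u_C,u'_C$ ends at $-2$ if $j=1$ and at $-1$ otherwise. The span of $v_C,v'_C$ begins at $3$ if $j=2$ and at $2$ otherwise. The spans in the table fit between these values.

For $h$, they are the pair $a_\ell,b_\ell$ and the groups of the two occurrences of $\ell$, one on each side of it. The span of an unselected occurrence comes no closer to $T_\ell$ than distance one, and the span of $a_\ell,b_\ell$ lies in $[T_\ell-1,T_\ell+1]$. The span of a selected occurrence has an endpoint at $T_\ell$. In that case $\ell$ is true, and the span of $a_\ell,b_\ell$ is the single value $T_\ell$.

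We may therefore apply Lemma~\ref{lem:stack} to each map. This preserves all levels and all excesses within groups, and it makes every excess between different groups zero. The excesses listed above then give $\varepsilon_g+\varepsilon_h=e$ on every pair, so $(g,h)$ is a splitting.
\end{proof}

\begin{lemma}\label{lem:five}
For every formula, an embedding of $X$ in $\Z^5$ can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Follow the preceding proof, treating every literal as true, and give $g$ a third coordinate. For each variable use the placement
$$
a_x=(1,0,-1),\quad a_{\bar x}=(0,1,-1),\quad b_x=(0,1,1),\quad b_{\bar x}=(1,0,1).
$$
Its levels are $0,0,2,2$, its span is $[-1,3]$, and its excess equals $e$ on all six pairs. So we may close both $a_x,b_x$ and $a_{\bar x},b_{\bar x}$ in $h$. Select the first literal of every clause, pad the other placements for $g$ with a zero, and apply Lemma~\ref{lem:stack} as before.
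\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $k\ge4$, it is NP-complete to decide whether a finite metric space with integer distances embeds in $\R^k$, and NP-complete to decide whether it embeds in $\Z^k$. Both statements hold even for $n$-point subsets of $\Z^{k+1}$ with diameter $O(n)$.
\end{theorem}

\begin{proof}
An embedding in $\Z^k$ that sends one point to the origin is a certificate of polynomial size. For $\R^k$, a certificate is the order of the points in each coordinate, since with these orders fixed the problem is a linear program. So both problems are in NP. For $k=4$, hardness follows from Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:five}.

To pass from $k$ to $k+1$, replace an instance $Y\subset\Z^{k+1}$ by $Y\times\{0,1\}\subset\Z^{k+2}$. An embedding of $Y$ extends to this product with one more coordinate. Conversely, let $f$ embed the product. Fix $p\in Y$ and a coordinate with $f_i(p,0)\ne f_i(p,1)$. For each $q\in Y$, Lemma~\ref{lem:rectangle} gives
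$$
\{f_i(p,0),f_i(q,1)\}=\{f_i(p,1),f_i(q,0)\},
$$
so $f_i(q,0)=f_i(p,0)$. This coordinate is constant on $Y\times\{0\}$, and removing it leaves an embedding of $Y$ with one fewer coordinate.
\end{proof}

The instances in this theorem lie in boxes of polynomial size, and the lattice points of a box form a medium. So although the lattice dimension of a whole medium can be computed in polynomial time, that of a chosen set of its states is NP-hard to approximate within any factor less than $5/4$.

\section{Planar projections}

We turn to the second step of the drawing method. A {\em planar projection} of a medium embedded in $\Z^k$ is a linear map $\R^k\to\R^2$ that takes the states to distinct points, and the edges to segments that meet only at common endpoints. Eppstein~\cite{Epp-media} asked whether one can be found efficiently, when it exists, for a given embedding of arbitrary dimension.

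For distinct coordinate unit vectors $a,b,c$, define the {\em block} $Q(a,b,c)$ to be the graph on
$$
0,\quad a,\quad b,\quad c,\quad a+b,\quad b+c,\quad a+b+c
$$
whose edges join the points at unit distance. It is a cube with one vertex removed, and consists of three squares that meet at $b$.

\begin{lemma}\label{lem:block}
If a planar projection of $Q(a,b,c)$ takes $a,b,c$ to $A,B,C$, then $A$ and $C$ are linearly independent and $B$ is a combination of them with positive coefficients.
\end{lemma}

\begin{proof}
Each square must project to a nondegenerate parallelogram. Suppose that two of these lie on the same side of their common edge. If their other sides are parallel, then two edges overlap. If not, then at one end of the common edge the boundary of the first parallelogram enters the interior of the second, and at the other end it enters the exterior. The two boundaries then meet away from the common edge. Both cases contradict planarity, so any two of the parallelograms lie on opposite sides of their common edge.

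For the edge from $0$ to $b$, this says that $\det(A,B)$ and $\det(B,C)$ have the same sign. For the edge from $b$ to $a+b$, it says that $\det(A,B)$ and $\det(A,C)$ have the same sign. The result follows from the identity $\det(A,C)\,B=\det(B,C)\,A+\det(A,B)\,C$.
\end{proof}

\begin{theorem}\label{thm:project}
It is NP-hard to decide whether a given lattice embedding of a medium has a planar projection.
\end{theorem}

\begin{proof}
In the {\em betweenness problem} we are given triples $(a,b,c)$ of distinct elements of a finite set, and seek a linear order that puts $b$ between $a$ and $c$ in every triple. Opatrny~\cite{Opa} proved it NP-complete. Add two new elements $\bot$ and $\top$, and a triple $(\bot,a,\top)$ for each old element $a$. This does not change the answer.

Use one lattice coordinate for each element and one block for each triple. Translate the blocks to form a chain in which the least vertex of each block is the greatest vertex of the one before. Within a block, graph distance equals $L_1$ distance. Any two vertices in different blocks are joined by a path that is monotone in every coordinate. So the chain is a lattice embedding of a medium.

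If it has a planar projection, then by Lemma~\ref{lem:block} the images of the old elements lie inside the convex angle formed by the images of $\bot$ and $\top$. Order all elements by direction within this angle, breaking ties arbitrarily. By the same lemma, this order satisfies every triple.

Conversely, given a valid order, project its $i$th element to $(1,i)$. The first coordinate of each projected vertex is its level, so different blocks meet only at the vertices they share. Within a block, the vertices at the first level are in the vertical order $a,b,c$, and those at the second are in the order $a+b,b+c$, or else both orders are reversed. In either case the vertices are distinct and no edges cross.
\end{proof}

\section{Conclusions and open problems}

We have shown that two properties of the $L_1$ plane are lost in higher dimensions: embeddability ceases to be a local property in dimension three, and it is NP-complete from dimension four onward. Several questions remain.

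\begin{itemize}
\item Can embeddability in $\R^3$ or $\Z^3$ be tested in polynomial time? Theorem~\ref{thm:local} rules out an algorithm that only examines subspaces of bounded size. Our reduction does not apply, because it needs two disjoint pairs of coordinates.

\item How well can the dimension be approximated when it is small? For instance, given a space that is promised to embed in $\Z^4$, can we find in polynomial time an embedding whose dimension is bounded by a constant?

\item The dimension in Theorem~\ref{thm:project} grows with the input, and the embedding is prescribed. Our argument therefore leaves open a related question from~\cite{Epp-media}, whether one can efficiently choose a three-dimensional embedding of a medium whose projection along $(1,1,1)$ keeps the states distinct.
\end{itemize}

\raggedright
\end{document}
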